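# A Flux Perspective on Damped Stability Transitions: The Size of Transition Tubes in Snap-through Buckling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buckled beam snaps through when its state passes the bottleneck around an index-1 saddle of the potential energy. Without damping, the number of states that pass is measured by the flux over the saddle. With damping, the transition region is known analytically in linearized models and numerically in nonlinear ones. Here its size is determined for nonlinear systems with any number $n$ of modes. At a small energy $\varepsilon$ above the saddle and with damping $c$, the number of transitions, integrated over the energy surface against dissipated power, is asymptotic to $\Phi(\varepsilon)\Psi(c)/c$. The factor $\Phi\propto\varepsilon^n$ is the conservative flux, and $\Psi$ is explicit for any positive definite damping matrix. The law is uniform down to $c=0$ and assumes neither integrability nor ergodicity. For mass-proportional damping we also obtain an exact formula for the area of a transition tube on a Poincaré section. At low energy it gives a linear decrease with damping and the critical damping at which the tube closes. At higher energy, damping can enlarge the tube.

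*Keywords:* tube dynamics, dynamic buckling, phase space flux, damping, invariant manifolds

## 1. Introduction

A slender structure can often rest in more than one shape. Each stable shape lies in a well of the potential energy, and the cheapest route between wells passes over a saddle. A disturbance with enough energy to reach the saddle may still fail to cause a transition. One therefore wants to know both which disturbances succeed and how many of them there are.

For conservative systems both questions have classical answers. Transit orbits fill tubes bounded by invariant manifolds [1], and the cross-section of a tube is MacKay's flux over the saddle [2]. The resulting transition fraction has been confirmed experimentally [3].

Zhong, Virgin and Ross [4] brought damping into this picture, using a two-mode arch. They found an ellipse of transition in the linearized system and computed the nonlinear tubes by bisection. The computed area fell almost linearly with damping and vanished at a critical value. Zhong and Ross then obtained the transition ellipsoid for linearized systems with two [5] and three [6] degrees of freedom, and computed it globally for the arch [7]; see also [8]. These studies describe the shape of the transition region. To our knowledge, no law for its size in a nonlinear damped system has been available.

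This paper gives two such laws. Theorem 1 measures all transitions from an energy surface. It remains valid when the damping is so weak that orbits roam the wells for arbitrarily long times, far outside the reach of linearization. Theorem 2 gives the area of a tube on a Poincaré section. It explains the two numerical observations of [4], and it shows that the shrinking of tubes does not hold at all energies.

Counting orbits by following a flux along the flow is the idea behind gap-time formulas in chemistry [9] and capture probabilities in one degree of freedom [10]. Theorem 2 uses MacKay's variational principle [11] and a property of stable fibres in conformally symplectic systems, established by Gidea, de la Llave and M-Seara [12]. The short arguments for both are included.

## 2. The Paradigm: A Damped Arch with Any Number of Modes

**Governing equations.** Expand the deflection of the beam of [4] in $n\ge2$ mass-normalized modes. The equations take the form

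$$\dot q=p,\qquad \dot p=-\nabla V(q)-cD(q)p,\qquad H=\tfrac12|p|^2+V(q).\tag{1}$$

For the arch, $D=I$, $c$ is the coefficient $C_H$ of [4], and up to a constant

$$V=\tfrac12(q-\gamma)\cdot K_b(q-\gamma)-\tfrac12N_T\,q\cdot Gq+\frac{EA}{8L}\,(q\cdot Gq-\gamma\cdot G\gamma)^2 .$$

Here $K_b$ and $G$ are the bending and geometric stiffness matrices, $N_T$ is the thermal load and $\gamma$ is the imperfection.

We allow any smooth $V$ tending to $+\infty$ at infinity, and any smooth, symmetric, positive definite $D(q)$. Write $z=(q,p)$, and let $F$ be the vector field and $\phi_t$ its flow. Then

$$\dot H=-c\,p\cdot Dp,\qquad \operatorname{div}F=-c\operatorname{tr}D.$$

Place the saddle at $q=0$ with $V(0)=0$. Choose orthogonal coordinates $q=(x,y)$ in which its Hessian is

$$K=\operatorname{diag}(-\lambda^2,\omega_2^2,\dots,\omega_n^2),\qquad \lambda,\omega_j>0,$$

and put $\varpi=\omega_2\cdots\omega_n$. We assume that no other critical point lies on the level $V=0$, as for the imperfect arch. Let $B_\varepsilon=\{H\le\varepsilon\}$ and $M_\varepsilon=\{H=\varepsilon\}$. Fix $c_0>0$. Constants $C$ may change from line to line, but do not depend on $c\in(0,c_0]$ or on small $\varepsilon>0$.

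**The neck region.** Fix $b_0$ large and then $\delta$ small. On the box $|x|\le\delta$, $|y|\le b_0\delta$, Taylor's formula gives $V\ge-\lambda^2x^2+\tfrac14\min_j\omega_j^2\,|y|^2$. Let $\mathcal R$ be the part of $B_\varepsilon$ over this box. For small $\varepsilon$, orbits enter and leave $\mathcal R$ only through the faces $x=\pm\delta$, and the saddle is its only equilibrium. In $\mathcal R$,

$$|z|\le C(|x|+\sqrt\varepsilon),\qquad H\ge0\ \text{ when } x=0,\tag{2}$$

with $C$ independent of $\delta$.

A **visit** is a maximal interval of times $t\ge0$ spent in $\mathcal R\cap\{|x|<\delta\}$. It is a **transit** if it begins with $x<0$ and ends at $x=\delta$. Let $N(z)$ be the number of transits of the orbit of $z$. The **transition region** is $\mathcal T_\varepsilon=\{z\in M_\varepsilon:N(z)\ge1\}$.

**Measuring initial conditions.** Let $\mu$ be the microcanonical measure on $M_\varepsilon$, and put $d\nu=(p\cdot Dp)\,d\mu$. Then $c\,d\nu$ is the flux of the damped flow through $M_\varepsilon$. So $\nu$ is the distribution with which a locally uniform ensemble arrives at energy $\varepsilon$ as it rings down. With $p=|p|\theta$,

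$$d\mu=|p|^{n-2}dq\,d\theta,\qquad d\nu=(\theta\cdot D\theta)|p|^n\,dq\,d\theta,\qquad \nu(M_\varepsilon)=\int_{B_\varepsilon}\operatorname{tr}D\,dz.\tag{3}$$

## 3. Linearized Conservative System

Put $w=(\omega_2y_2,\dots,\omega_ny_n,p)\in\mathbb R^{2n-1}$. The quadratic Hamiltonian and the volume element are

$$H_2=-\tfrac12\lambda^2x^2+\tfrac12|w|^2,\qquad dz=\varpi^{-1}dx\,dw.$$

A ball of radius $\sqrt{2E}$ in $\mathbb R^{2n-2}$ has volume $(2\pi E)^{n-1}/(n-1)!$. The forward flux of phase volume through $\{x=0,\ H_2\le\varepsilon\}$ is therefore

$$\Phi(\varepsilon)=\frac1\varpi\int_{|w|^2\le2\varepsilon,\ p_x>0}p_x\,dw=\frac{(2\pi)^{n-1}\varepsilon^n}{n!\,\varpi}.\tag{4}$$

Its derivative $\Phi'(\varepsilon)$ is the cross-section of the conservative tube [2].

## 4. Linearized Dissipative System

### 4.1 Solutions near the equilibrium

Let $D_0=D(0)$ and $c>0$. The eigenvalues $s$ solve $(s^2+csD_0+K)u=0$ with $u\ne0$. Multiplying by $\bar u$ shows that nonreal eigenvalues have negative real part. For $s\ge0$ the matrix increases strictly with $s$, and its index passes from one to zero. There is thus exactly one positive eigenvalue $\beta$, it is simple, and all others are stable. Its real eigenvector satisfies

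$$u\cdot Ku=-\beta^2|u|^2-c\beta\,u\cdot D_0u<0,\tag{5}$$

so we may normalize it by $u_1=1$.

The function $\ell(z)=u\cdot p-\beta^{-1}u\cdot Kq$ obeys $\dot\ell=\beta\ell$. By (5), $\ell(u,\beta u)>0$ and $H_2(u,\beta u)<0$. Hence an orbit with $\ell\neq0$ eventually has $H_2<0$ and $\operatorname{sgn}x=\operatorname{sgn}\ell$.

### 4.2 Size of the set of transit orbits

The left-to-right transit orbits start in the wedge $\{x<0<\ell\}$. Write

$$\ell=\frac{\lambda^2}{\beta}x+a\cdot w,\qquad a=\Big(-\frac{\omega_2u_2}{\beta},\dots,-\frac{\omega_nu_n}{\beta},\,u\Big).$$

By (5), $|a|=\lambda\kappa/\beta$, where

$$\kappa=\sqrt{1-c\beta\,u\cdot D_0u/\lambda^2}\in(0,1).$$

With $w_\parallel=a\cdot w/|a|$, the wedge is $-\kappa w_\parallel<\lambda x<0$. Its part with $H_2\le\varepsilon$ is bounded, since $\kappa<1$.

Put $\lambda x=-\sqrt{2E}\sinh\chi$ and $w_\parallel=\sqrt{2E}\cosh\chi$. Then $\lambda\,dx\,dw_\parallel=dE\,d\chi$ and $0<\chi<\operatorname{artanh}\kappa$. Integrating as in (4), the volume of this part is

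$$\Phi(\varepsilon)\,\lambda^{-1}\operatorname{artanh}\kappa.\tag{6}$$

On the face $x=0$, $p_x$ equals $w_\parallel/|a|$ plus a linear function of the remaining components of $w$, which integrates to zero. The net outflow there is $\Phi/|a|$. There is no flow through $\ell=0$. By the divergence theorem, the inflow through $H_2=\varepsilon$ equals the net outflow plus $c\operatorname{tr}D_0$ times (6). The wedge therefore has $\nu$-measure $\Phi(\varepsilon)\Psi(c)/c$, where

$$\boxed{\ \Psi(c)=\frac{\beta}{\lambda\kappa}+\frac{c\operatorname{tr}D_0}{\lambda}\operatorname{artanh}\kappa.\ }\tag{7}$$

This function is continuous and positive. As $c\to0$ we have $\beta\to\lambda$, $u\to(1,0,\dots,0)$, and $1-\kappa^2$ is of order $c$. Thus $\Psi(c)\to1$.

For $D=I$ we have $\beta^2+c\beta=\lambda^2$ and $\kappa=\beta/\lambda$, so

$$\frac{\Psi(c)}{c}=\frac1c+\frac{n}{2\lambda}\operatorname{arsinh}\frac{2\lambda}{c}.\tag{8}$$

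## 5. Transition Tubes

We return to the nonlinear system. Once $c$ is comparable to $\varepsilon$ or smaller, transit orbits can start far from the saddle, and Section 4 no longer describes them. We measure them by following the flux through the neck backward in time.

### 5.1 Balance of phase volume

**The balance identities.** Let $\Gamma$ be a measurable piece of a plane $x=\text{const}$ on which $p_x>0$ and $0<H\le\varepsilon$. Its flux measure is $df=p_x\,dp_x\,dy\,dp_y$. Let $N_\Gamma(z)$ count the times $t>0$ with $\phi_tz\in\Gamma$.

No equilibrium has energy in $(0,\varepsilon]$. By LaSalle's principle, the backward orbit of $z\in\Gamma$ reaches $M_\varepsilon$ at a finite time $-\tau(z)$. This time is unique, because $H$ decreases strictly along nonconstant orbits. Put

$$\Theta(z,s)=c\int_{-s}^0\operatorname{tr}D(\phi_tz)\,dt.$$

Then, for every measurable $g\ge0$,

$$\int_{B_\varepsilon}gN_\Gamma\,dz=\int_\Gamma\int_0^{\tau(z)}g(\phi_{-s}z)\,e^{\Theta(z,s)}\,ds\,df,\tag{9}$$

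$$c\int_{M_\varepsilon}N_\Gamma\,d\nu=\int_\Gamma e^{\Theta(z,\tau(z))}\,df.\tag{10}$$

Indeed, the map $(z,s)\mapsto\phi_{-s}z$ covers each point of $B_\varepsilon$ exactly $N_\Gamma$ times. By Liouville's formula it pulls $dz$ back to $e^\Theta\,ds\,df$, which gives (9). Likewise, $z\mapsto\phi_{-\tau(z)}z$ covers each point of $M_\varepsilon$ exactly $N_\Gamma$ times and multiplies flux by $e^\Theta$, which gives (10). The orbits tangent to $M_\varepsilon$, those with $p=0$ there, form a null set.

**A lower bound on dissipation.** There are $t_0,m>0$ such that

$$\int_0^{t_0}p\cdot Dp\,dt\ge m|z(0)|^2\tag{11}$$

whenever $0\le H(z(0))\le\varepsilon$ and $0\le c\le c_0$.

To see this, note that $F(z(t))$ solves the variational equation. Hence

$$p(t)=p(0)+t\dot p(0)+O(t^2|F|),\qquad F=F(z(0))=(p(0),\dot p(0)).$$

In $L^2(0,t_0)$ the affine part has norm at least $C^{-1}t_0^{3/2}|F|$, and the remainder has norm at most $Ct_0^{5/2}|F|$. Choose $t_0$ small. Finally, $|F(z)|\ge C^{-1}|z|$ in this energy band, since the saddle is nondegenerate and is the only equilibrium there. This proves (11).

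**Confinement.** Call $\mathcal C=\mathcal R\cap\{|x|\le\sqrt\varepsilon\}$ the core. By (2) and (3), its volume and the $\nu$-measure of $\mathcal C\cap M_\varepsilon$ are both $O(\varepsilon^n)$. If an orbit starting in $B_\varepsilon$ lies in $\mathcal C$ at time $t$ with $H\ge0$, then

$$|z(s)|\le C\sqrt{\varepsilon/c}\qquad(0\le s\le t).\tag{12}$$

For $s\ge t-t_0$ this follows from (2) and Gronwall's inequality. For earlier $s$ it follows from (11), because the total energy loss is at most $\varepsilon$.

### 5.2 Size of the transition region

**Theorem 1.** *As $\varepsilon\to0$, uniformly in $0<c\le c_0$,*

$$\int_{M_\varepsilon}N\,d\nu=\frac{\Phi(\varepsilon)}{c}\,\big[\Psi(c)+o(1)\big],\tag{13}$$

*with $\Phi$ and $\Psi$ given by (4) and (7). If $\zeta=c+\varepsilon$ is small, the bracket equals $1+O(\zeta\log(1/\zeta))$, whatever the ratio $\varepsilon/c$.*

*Proof.* In Steps 1–3, $\zeta$ is small.

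**Step 1: Compare transits with crossings of a plane.** By (1) and (2), in $\mathcal R$,

$$|\ddot x-\lambda^2x|\le C\big[(\delta+c)|x|+\varepsilon+c\sqrt\varepsilon\big].$$

Having fixed $\delta$ small, let $r$ be a sufficiently large fixed multiple of $\varepsilon+c\sqrt\varepsilon$. Then $r\le\sqrt\varepsilon$, and

$$\ddot x\operatorname{sgn}x\ge\tfrac12\lambda^2|x|\quad(|x|\ge r),\qquad|\ddot x|\le2\lambda^2r\quad(|x|\le r).\tag{14}$$

Thus $|x|$ is strictly convex in time outside the slab $|x|\le r$. An orbit that leaves the slab moves monotonically to a face of $\mathcal R$, so each visit contains at most one entry into the slab.

Comparison with $\cosh(\lambda t/\sqrt2)$ on the at most two monotone branches gives a further bound. During one visit, the time spent in $\sqrt\varepsilon\le|x|\le b$ is at most

$$C\big(1+\log(b/\sqrt\varepsilon)\big).\tag{15}$$

Define

$$\Gamma^+=\mathcal R\cap\{x=-r,\ p_x>0,\ H>0\},\qquad\Gamma^-=\Gamma^+\cap\{p_x>3\lambda r\}.$$

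By (14), $p_x^2$ falls by at most $8\lambda^2r^2$ across the slab. Every crossing of $\Gamma^-$ therefore belongs to a transit. Conversely, a transit crosses $x=0$ with $H\ge0$. So it either crosses $\Gamma^+$ or starts in the slab at $t=0$. Hence

$$N_{\Gamma^-}\le N\le N_{\Gamma^+}+\mathbf 1_{\mathcal C}.\tag{16}$$

**Step 2: Compute the fluxes.** The Morse lemma with parameter $r$ gives coordinates $\xi$ in which

$$V(-r,y)=v(r)+\tfrac12|\xi|^2,\qquad dy=\big(\varpi^{-1}+l\cdot\xi+O(r+|\xi|^2)\big)d\xi,$$

where $v(r)=O(r^2)$ and $l$ is a constant vector. The term $l\cdot\xi$ integrates to zero. The conditions $H>0$ and $p_x>3\lambda r$ change the flux by $O(r^2\varepsilon^{n-1})$. Therefore

$$f(\Gamma^\pm)=\Phi(\varepsilon)\big(1+O(r+\varepsilon+r^2/\varepsilon)\big)=\Phi(\varepsilon)(1+O(\zeta)).\tag{17}$$

**Step 3: Bound the contraction of volume.** Consider the orbit segment from $M_\varepsilon$ to a point of $\Gamma^+$. Let $\tau_{\rm out}$ be the time it spends outside the core. We claim that

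$$c\,\tau_{\rm out}\le C\zeta\log(1/\zeta).\tag{18}$$

If $\varepsilon/c$ is below a small fixed constant, (12) confines the segment to one visit with $|x|\le C\sqrt{\varepsilon/c}$. Then (15) gives $\tau_{\rm out}\le C\log(1/c)$, and $\zeta$ is comparable to $c$.

Otherwise $\zeta$ is comparable to $\varepsilon$. By (11), each time at which $|z|\ge\delta/2$ is followed by an energy loss of at least $cm\delta^2/4$ within time $t_0$. These times are therefore covered by at most $1+C\varepsilon/c$ intervals of length $t_0$. The rest of the segment consists of at most $2+C\varepsilon/c$ intervals, each within one visit. By (15), $\tau_{\rm out}\le C(1+\varepsilon/c)\log(1/\varepsilon)$. This proves (18).

Between two crossings of $\Gamma^+$ an orbit reaches $|x|=\delta$. By Gronwall's inequality it needs longer than $t_0$ to return to the core, so it loses at least $cm\delta^2$ of energy. Thus

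$$N_{\Gamma^+}\le1+C\varepsilon/c\quad\text{on }B_\varepsilon.\tag{19}$$

Orbits may linger in the core, so we bound that contribution on average. Split $\Theta(z,\tau)=\Theta_{\rm in}+\Theta_{\rm out}$ according to whether the orbit is in $\mathcal C$. Differentiating the exponential along the backward orbit gives

$$e^{\Theta_{\rm in}}-1\le Cc\int_0^{\tau}\mathbf 1_{\mathcal C}(\phi_{-s}z)\,e^{\Theta(z,s)}ds.$$

Integrate over $\Gamma^+$ and use (9) and (19):

$$\int_{\Gamma^+}(e^{\Theta_{\rm in}}-1)\,df\le Cc\int_{\mathcal C}N_{\Gamma^+}\,dz\le C\zeta\varepsilon^n.$$

Together with (10), (16), (18) and $\Theta\ge0$, this yields

$$f(\Gamma^-)\le c\int N\,d\nu\le e^{C\zeta\log(1/\zeta)}\big(f(\Gamma^+)+C\zeta\varepsilon^n\big)+Cc\,\varepsilon^n.$$

By (17), the second assertion of the theorem follows.

**Step 4: Treat damping that does not tend to zero.** Let $\varepsilon_k\to0$ and $c_k\to c>0$. By (12), a transit can occur only during the first visit, and it must start within $C\sqrt{\varepsilon_k}$ of the saddle.

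Rescale $z$ by $\sqrt{\varepsilon_k}$. The rescaled flows converge to the linear flow of Section 4, uniformly on bounded sets and bounded time intervals. Parametrize the energy surfaces by the rescaled $q$ and by $\theta$. Fix a parameter value whose limiting point has $x\ne0$ and $\ell\ne0$; the others form a null set.

At some finite time, the linear orbit has negative energy and $\operatorname{sgn}x=\operatorname{sgn}\ell$. For large $k$ the nonlinear orbit has the same two properties. By (2) it can no longer cross $x=0$ in $\mathcal R$, and by LaSalle's principle it leaves $\mathcal R$. Thus $N$ converges almost everywhere to the indicator of $\{x<0<\ell\}$. Dominated convergence in (3) gives

$$\frac{c_k}{\Phi(\varepsilon_k)}\int N\,d\nu\to\Psi(c).$$

**Step 5: Conclude uniformity.** If (13) failed, it would fail along a sequence $\varepsilon_k\to0$, $c_k\to c\in[0,c_0]$. Step 4 excludes $c>0$. Step 3 and $\Psi(0^+)=1$ exclude $c=0$. ∎

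For fixed $c>0$, Step 4 also applies to $\mu$. Differentiating (6) gives $\mu(\mathcal T_\varepsilon)\sim\Phi'(\varepsilon)\lambda^{-1}\operatorname{artanh}\kappa$.

**Probability of snap-through.** Since $\mathbf 1_{\mathcal T_\varepsilon}\le N$, (13) bounds $\nu(\mathcal T_\varepsilon)$ from above for every damping. The bound is attained when orbits cannot return. Let $S_*$ be the infimum of $\int p\cdot Dp\,dt$ over conservative orbits homoclinic to the saddle, with $S_*=\infty$ if there are none.

**Corollary.** *Fix $0<\vartheta<S_*$. For small $\varepsilon$ and $\varepsilon/\vartheta\le c\le c_0$, no orbit from $M_\varepsilon$ meets $x=0$ in two different visits. Hence $\nu(\mathcal T_\varepsilon)$ is given by (13), uniformly in this range.*

*Proof.* Suppose that such orbits exist along a sequence $\varepsilon\to0$. By (12), $\varepsilon/c$ is bounded below, so $c\to0$. Choose the time origin between the two visits, at a point with $|x|=\delta$. By (2) and Gronwall's inequality, the two meeting times tend to $\mp\infty$. Between them, $0\le H\le\varepsilon$ and $\int p\cdot Dp\,dt\le\varepsilon/c\le\vartheta$.

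A subsequence converges to a nonconstant conservative orbit with $H=0$ and $\int_{\mathbb R}p\cdot Dp\,dt\le\vartheta$. By (11), this orbit tends to the saddle in both time directions. This contradicts $\vartheta<S_*$. ∎

If the neck is the only passage between two wells, these transitions are permanent. Let $B^-$ be the left well's part of $\{H\le0\}$. By (3), a $\nu$-random state of energy $\varepsilon$ in that well snaps through with probability

$$P\sim\frac{\Phi(\varepsilon)\Psi(c)}{c\int_{B^-}\operatorname{tr}D\,dz}.\tag{20}$$

For the two-mode arch, with the integral taken over the part of the left well where $V<0$,

$$P\sim\frac{\varepsilon^2}{4\omega_2\int|V|\,dq}\left[\frac1c+\frac1\lambda\operatorname{arsinh}\frac{2\lambda}{c}\right].$$

### 5.3 Area of the tube on a Poincaré section

From now on $D=I$, as in [4], and $\varepsilon$ need not be small. The form $\Omega=d\alpha$, with $\alpha=p\cdot dq$, satisfies $\phi_t^*\Omega=e^{-ct}\Omega$.

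**The invariant disc.** Assume that the conservative system has a compact invariant symplectic disc $\mathcal D$ of dimension $2n-2$ through the saddle. Its boundary lies in a level $H=h>\varepsilon$, and $H|_{\mathcal D}$ has no other critical point. Assume also that $\mathcal D$ is normally hyperbolic, with one stable and one unstable direction and a rate gap large enough for the objects below to be $C^6$.

These assumptions hold for small $h$ by the center manifold theorem. For $n=2$ they hold as long as the periodic orbits around the saddle form a hyperbolic family parametrized by energy.

We use Fenichel's persistence theorem [13, 14] in the following form. For small $c$, the disc continues to a locally invariant disc $\mathcal D_c$. Its stable manifold $\mathcal W_c$ is foliated by curves, called fibres, one through each $b\in\mathcal D_c$. All of these depend smoothly on $c$. Distances and vectors along fibres decay like $e^{-\sigma t}$, while vectors tangent to $\mathcal W_c$ grow at most like $e^{\sigma't}$, with $\sigma'+c<\sigma$.

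The usual modification of the vector field near $\partial\mathcal D$ does not affect the orbits considered, since energy cannot increase. For $c>0$, orbits on $\mathcal D_c$ tend to the saddle. So $\mathcal W_c$ is part of the saddle's stable manifold, which is the tube boundary of [4, 7].

**The section.** Let $\Sigma$ consist of the states crossing a given hypersurface of configuration space in a given direction. Suppose that the conservative fibres based on $\mathcal D\cap M_\varepsilon$ meet $\Sigma$ transversally, at points depending continuously on the base. For nearby $b\in\mathcal D_c$, call the corresponding point $z_c(b)$.

The points $z_c(b)$ of energy $\varepsilon$ form a sphere. Let $A(c,\varepsilon)$ be the volume it encloses in canonical coordinates on $\Sigma\cap M_\varepsilon$. For $n=2$ this is the area computed in [4]. Define the excess action

$$S_c(b)=\int_0^\infty\Big(|p(\phi_tz_c(b))|^2-|p(\phi_tb)|^2\Big)dt,$$

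which converges exponentially.

**Theorem 2.** *For small $c\geq0$, $A(c,\varepsilon)$ equals the symplectic volume of the region of $\mathcal D_c$ bounded by*

$$H(b)+cS_c(b)=\varepsilon.\tag{21}$$

*With $\mu_{\mathcal D}$ the microcanonical measure of $\mathcal D$ (time along the periodic orbit if $n=2$),*

$$A(c,\varepsilon)=A(0,\varepsilon)-c\int_{\mathcal D\cap M_\varepsilon}S_0\,d\mu_{\mathcal D}+O(c^2).\tag{22}$$

*Suppose next that a conservative orbit of zero energy crosses $\Sigma$ and then tends to the saddle with action $S=\int_0^\infty|p|^2dt$. For small $c$ and $\varepsilon$ there is a threshold $\varepsilon_c=cS+O(c^2)$ below which the tube section near this crossing is empty. Above it,*

$$A(c,\varepsilon)=\frac{(2\pi)^{n-1}}{(n-1)!\,\varpi}\,(\varepsilon-\varepsilon_c)^{n-1}\big(1+O(c+\varepsilon)\big).\tag{23}$$

*This volume decreases strictly with $c$, and the tube closes at $c_{\rm crit}=\varepsilon/S+O(\varepsilon^2)$.*

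*Proof.* **Step 1: Slide the section along the fibres.** If $v$ is tangent to a fibre and $v'$ is tangent to $\mathcal W_c$, then

$$\Omega(v,v')=e^{ct}\,\Omega(d\phi_tv,d\phi_tv')\to0\qquad(t\to\infty).$$

So the fibres lie in the kernel of $\Omega|_{\mathcal W_c}$, as in [12]. By Stokes' theorem, $\oint\alpha\wedge\Omega^{n-2}$ is the same on the tube section and on the sphere of its base points. The two spheres therefore enclose equal symplectic volumes.

The energies of $\phi_tz_c(b)$ and $\phi_tb$ have the same limit. Integrating $\dot H=-c|p|^2$ gives

$$H(z_c(b))=H(b)+cS_c(b),$$

which proves (21). The same identity shows that $S_c$ is smooth up to $c=0$, where dominated convergence identifies its value as $S_0$.

**Step 2: Expand in the damping.** The spheres $\mathcal D_c\cap M_\varepsilon$ form a smooth family in $M_\varepsilon$. Let $Y$ be its variation field at $c=0$. The derivative of the enclosed volume is proportional to $\oint i_Y\Omega^{n-1}$.

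The initial sphere is tangent to the Hamiltonian vector field, which lies in the kernel of $\Omega|_{M_\varepsilon}$. The integrand therefore vanishes; this is the variational principle of [11]. Hence $\mathcal D_c\cap B_\varepsilon$ has volume $A(0,\varepsilon)+O(c^2)$. Moving its boundary to (21) gives (22) by the coarea formula.

**Step 3: Pass to low energy.** The given orbit is part of the fibre based at the saddle. So $z_c$ is defined near the saddle, and $S_0(0)=S>0$.

On $\mathcal D_c$, the function $H$ has a nondegenerate minimum $0$ at the saddle. Thus $e_c=H+cS_c$ has a nondegenerate minimum $\varepsilon_c=cS+O(c^2)$. The Morse lemma with parameter $c$ gives $e_c=\varepsilon_c+\frac12|\xi|^2$, with symplectic volume element

$$\big(\varpi^{-1}+l\cdot\xi+O(c+|\xi|^2)\big)d\xi$$

for a constant vector $l$. Integration over a ball gives (23).

By Step 1, $z_c$ preserves $\Omega$, so $e_c$ may be expressed in the canonical coordinates of the section. At $c=0$ and at the minimum point, $\partial_ce_c=S$. Hence $\partial_ce_c>0$ nearby, and the sets $\{e_c\le\varepsilon\}$ shrink strictly as $c$ grows. Solving $\varepsilon_c=\varepsilon$ gives $c_{\rm crit}$. ∎

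### 5.4 Discussion

**Effect of damping at low energy.** For two modes, while the tube is open, (23) reads

$$A=\frac{2\pi}{\omega_2}\,(\varepsilon-cS)+O(\varepsilon^2).$$

This accounts for the nearly linear decrease and the critical damping observed in [4]. Both are set by one number, the action along the conservative orbit from the section to the saddle.

**Damping can enlarge a tube.** At higher energy the integral in (22) can be negative. Take $n=2$ and polar coordinates $(\rho,\varphi)$. For $|\varphi|\le\pi/2$ and $\frac12\le\rho\le5$, let

$$V=U(\rho)+\frac{\varphi^2}{2\rho^2},\qquad U'(\rho)=\frac{2g(\rho)}{\rho^3},\qquad U(3)=0,$$

and extend $V$ smoothly elsewhere. Choose $g$ depending smoothly on a small parameter $\eta\ge0$ so that, for $\eta>0$:

- $g=1-\eta(\rho-1)$ on $[\frac12,2]$, and $g'<0$ on $[\frac12,3]$;
- $g(3)=g(4)=0$, $g<0$ on $(3,4)$, and $g'(4)>0$.

There is then a saddle at $\rho=3$ and a well at $\rho=4$. Let $\Sigma$ be the inward section $\rho=4$, through the bottom of the well.

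For $c=0$, the quantity $\Lambda=\frac12(p_\varphi^2+\varphi^2)$ is conserved, and the radial motion has potential $U+\Lambda/\rho^2$. There are periodic orbits at the radii where $g(\rho)=\Lambda$. They are hyperbolic because $g'<0$, and their energy increases with $\Lambda$. For $0\le\Lambda\le1+\eta/4$ they form the disc $\mathcal D$.

Take $\Lambda=1$, so that the periodic orbit lies at $\rho=1$ and has period $2\pi$. On its stable manifold the radial kinetic energy is

$$k(\rho)=\int_1^\rho\frac{2(1-g(s))}{s^3}\,ds>0\qquad(1<\rho\le4).$$

The fibres are parametrized by $\rho$, so they cross $\Sigma$ transversally. The pair $(\varphi,p_\varphi)$ rotates at the rate $\rho^{-2}$, and the phase average of $p_\varphi^2$ is $1$. Since $|p|^2=\dot\rho^2+p_\varphi^2/\rho^2$, the phase average of $S_0$ is

$$\langle S_0\rangle=\int_0^\infty\big(\dot\rho^2+\rho^{-2}-1\big)dt=\int_1^4\sqrt{2k}\,d\rho-\int_1^4\frac{1-\rho^{-2}}{\sqrt{2k}}\,d\rho.$$

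As $\eta\to0$, the first integral stays bounded. The second is at least a constant times $\eta^{-1/2}$, because $k=O(\eta)$ on $[\frac32,2]$. For small $\eta$, (22) therefore gives

$$\partial_cA(0,\varepsilon)=-2\pi\langle S_0\rangle>0.$$

In this example damping drains the transverse oscillation, and so lowers the effective barrier faster than it lowers the total energy.

## 6. Conclusions

The conservative flux over a saddle also controls transitions in damped systems. Near the saddle energy, the power-weighted number of transitions is $\Phi(\varepsilon)\Psi(c)/c$. To leading order it depends only on the linearization at the saddle, however complicated the motion in the wells. When return through the neck is excluded, it gives the probability of snap-through. On a Poincaré section, the tube volume is given exactly by the excess action along stable fibres. Tubes shrink with damping at low energy, but need not do so in general.

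Three limitations remain. Theorem 1 is asymptotic in the excess energy, and its error bounds are not uniform in the number of modes. For $c\ll\varepsilon$ it counts repeated transitions separately, and then gives only an upper bound on the probability of at least one. Theorem 2 requires mass-proportional damping.
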